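\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\hfl}{\textup{h-flat}}
\newcommand{\rfl}{\textup{r-flat}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[Point-to-line polymers via path reversal]{Whittaker formulae for point-to-line polymers\\ via path reversal}
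\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisi and Zygouras used the geometric Robinson--Schensted--Knuth correspondence to express the Laplace transforms of the flat, half-flat and restricted half-flat log-gamma polymer partition functions as integrals of orthogonal Whittaker functions. We give a short, self-contained proof of the three formulae for the full range of parameters. It uses neither that correspondence nor any property of Whittaker functions beyond their definition. It rests on the fact that a sum over directed paths can be computed from either end. Applying this fact on a nested family of domains, with a telescoping product between consecutive applications, turns the inverse-gamma density into the Whittaker integrand.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about the Kardar--Parisi--Zhang universality class comes from a few models whose laws can be written in terms of special functions from representation theory. Among directed polymers on the lattice, the basic example is Sepp\"al\"ainen's log-gamma polymer \cite{Sep12}. Its point-to-point partition function was linked to $\gl_n$-Whittaker functions in \cite{COSZ14,OSZ14}. Bisi and Zygouras \cite{BZ19} then found that $\so_{2n+1}$-Whittaker functions appear when the end point is free to move along a line. The purpose of this article is to give an elementary proof of their result.

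The environment of the model consists of independent weights $W_{i,j}$, indexed by sites of $\N^2=\{1,2,\dots\}^2$, with laws
\begin{equation}\label{eq:weights}
\mathbb{P}(W_{i,j}\in\dd w)=\frac{1}{\Gamma(\theta_{i,j})}\,w^{-\theta_{i,j}}e^{-1/w}\,\frac{\dd w}{w},
\qquad w>0,
\end{equation}
where $\theta_{i,j}>0$. A \emph{path} takes steps $(1,0)$ and $(0,1)$, and its weight is the product of the $W_{i,j}$ over all the sites that it visits. We sum these weights over three families of paths started at $(1,1)$:
\begin{itemize}
\item[(i)] all paths ending on the line $\{i+j=2n+1\}$, which gives the \emph{point-to-line} partition function $Z^{\fl}_{2n}$;
\item[(ii)] those ending on the half-line $\{i+j=2n+1,\ i\le j\}$, which gives the \emph{point-to-half-line} partition function $Z^{\hfl}_{2n}$;
\item[(iii)] those ending on this half-line and staying in $\{i\le j\}$ throughout, which gives the \emph{restricted} partition function $Z^{\rfl}_{2n}$.
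\end{itemize}
For suitable $\theta_{i,j}$, built from two vectors $\alpha,\beta\in\R_+^n$ with $\R_+=(0,\infty)$, the main result of \cite{BZ19} states that for every $r>0$
\begin{align}
\E\big[e^{-rZ^{\fl}_{2n}}\big]&=\frac{r^{\sum_k(\alpha_k+\beta_k)}}{\Gamma^{\fl}}\int_{\R_+^n}e^{-rx_1}\,\Psi^{\so_{2n+1}}_{\alpha}(x)\,\Psi^{\so_{2n+1}}_{\beta}(x)\prod_{i=1}^n\frac{\dd x_i}{x_i},\label{eq:intro1}\\
\E\big[e^{-rZ^{\hfl}_{2n}}\big]&=\frac{r^{\sum_k(\alpha_k+\beta_k)}}{\Gamma^{\hfl}}\int_{\R_+^n}e^{-rx_1}\,\Psi^{\so_{2n+1}}_{\alpha}(x)\,\Psi^{\gl_n}_{\beta}(x)\prod_{i=1}^n\frac{\dd x_i}{x_i},\label{eq:intro2}\\
\E\big[e^{-rZ^{\rfl}_{2n}}\big]&=\frac{r^{\sum_k\alpha_k}}{\Gamma^{\rfl}}\int_{\R_+^n}e^{-rx_1}\,\Psi^{\so_{2n+1}}_{\alpha}(x)\prod_{i=1}^n\frac{\dd x_i}{x_i}.\label{eq:intro3}
\end{align}
In each case the constant in the denominator is the product of the $\Gamma(\theta_{i,j})$ over the sites that the paths can reach. The first and third formulae admit one more parameter $\gamma\ge0$, which is included in Theorems \ref{thm:flat} and \ref{thm:rflat} below. The contour integrals and zero temperature limits of \cite{BZ19} are derived there from these formulae, and we do not revisit those derivations.

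The proof in \cite{BZ19} goes through Kirillov's geometric Robinson--Schensted--Knuth (RSK) correspondence \cite{K01}, extended to polygonal arrays in \cite{NZ17}. This map is built as a composition of local moves. One needs to know that its border entries are partition functions, how it transforms row and column products, how it transforms the sum of the inverse weights, and that it preserves volume in logarithmic coordinates. The restricted geometry needs, in addition, the volume preserving property for symmetric arrays \cite[Theorem 5.2]{OSZ14}. These facts give the joint law of the point-to-point partition functions on the line, and a further change of variables produces the Whittaker functions. The account in \cite{Bis18} and the extension of \eqref{eq:intro3} in \cite{BW23} follow the same route, and we are not aware of an earlier proof that avoids it.

Our argument is as follows. A partition function can be computed by a recursion running forwards from $(1,1)$, or by one running backwards from the end points. Each recursion is a triangular change of variables, so the Laplace transform has two integral representations. They share the same exponential factor, which is already the one in the Whittaker integral. This holds for arbitrary $\theta_{i,j}$. For the solvable parameters, the identity $1/p+1/q=(p+q)/(pq)$ shows that the \emph{forward} integrand on a domain is a monomial in the variables on its border strip times the \emph{backward} integrand on the domain with that strip removed. We freeze the strip, reverse the direction of the smaller polymer, and repeat. After $n-1$ reversals only a monomial is left, and it is the Whittaker monomial. The three geometries are handled together.

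Several ingredients have appeared in other settings. The local relation \eqref{eq:local} is the algebra behind the Burke property of \cite{Sep12}, which suggested our argument. The field of backward partition functions and its law play a central role in the work of FitzGerald and Warren \cite{FW20}. In combinatorics, the two recursions are the birational versions of Stanley's transfer map \cite{Sta86}, and Einstein and Propp \cite{EP14} showed that passing from one to the other is birational rowmotion. Our telescoping product is akin to the rotation of the Stanley--Thomas word under rowmotion \cite{JR21}. Closest to our nested scheme is the work of Johnson and Liu \cite[Section 5]{JL22}, where birational RSK on a rectangle is described through rowmotion. We therefore do not claim a new bijection. The simplification is that no composite map has to be constructed or studied, because each step is an equality between two expressions for one Laplace transform. For point-to-point partition functions, other approaches without geometric RSK exist. They use degenerations of Macdonald processes \cite{BBC20}, or intertwining relations followed by a Laplace approximation \cite{ABO23}; see also the Cauchy and Littlewood type identities of \cite{BCY24}. None of the results just mentioned is used below.

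\medskip
\noindent\textbf{Organization of the article.} Section \ref{sec:whittaker} recalls the definitions of the Whittaker functions. In Section \ref{sec:reversal} we carry out the reversal argument on a general domain. In Sections \ref{sec:flat}--\ref{sec:rflat} we specialize it to the three geometries.

\section{Whittaker functions}\label{sec:whittaker}

We use the integral representations of Givental \cite{Giv97} and of Gerasimov, Lebedev and Oblezin \cite{GLO12}, with the conventions of \cite{BZ19}. All parameters are real and all integrands in this article are nonnegative, so Tonelli's theorem justifies every change in the order of integration. For an array $z=(z_{k,l})$ of positive numbers, with rows indexed by $k\ge1$, put
\[
\type(z)_k:=\frac{\prod_l z_{k,l}}{\prod_l z_{k-1,l}},
\]
where the denominator is $1$ for $k=1$.

\subsection{$\gl_n$-Whittaker functions}
Here the arrays are $z=(z_{k,l}\colon 1\le l\le k\le n)$, and their energy is
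\begin{equation}\label{eq:glenergy}
\cE^{\gl}(z):=\sum_{k=1}^{n-1}\sum_{l=1}^{k}\Big(\frac{z_{k+1,l+1}}{z_{k,l}}+\frac{z_{k,l}}{z_{k+1,l}}\Big).
\end{equation}

\begin{definition}\label{def:gl}
For $\beta\in\R^n$ and $x\in\R_+^n$, fix row $n$ of $z$ to be $x$ and set
\[
\Psi^{\gl_n}_{\beta}(x):=\int\prod_{k=1}^n\type(z)_k^{\beta_k}\;e^{-\cE^{\gl}(z)}\prod_{k<n}\prod_l\frac{\dd z_{k,l}}{z_{k,l}}.
\]
\end{definition}

\subsection{$\so_{2n+1}$-Whittaker functions}
Here the arrays are $z=(z_{k,l}\colon 1\le k\le 2n,\ 1\le l\le\lceil k/2\rceil)$, and their energy is
\begin{equation}\label{eq:soenergy}
\cE^{\so}(z):=\sum_{k=1}^{2n-1}\sum_{l=1}^{\lceil k/2\rceil}\Big(\frac{z_{k+1,l+1}}{z_{k,l}}+\frac{z_{k,l}}{z_{k+1,l}}\Big),
\end{equation}
in which an entry outside the array is read as $1$.

\begin{definition}\label{def:so}
For $\alpha\in\R^n$ and $x\in\R_+^n$, fix row $2n$ of $z$ to be $x$ and set
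\[
\Psi^{\so_{2n+1}}_{\alpha}(x):=\int\prod_{k=1}^n\Big(\frac{\type(z)_{2k-1}}{\type(z)_{2k}}\Big)^{\alpha_k}e^{-\cE^{\so}(z)}\prod_{k<2n}\prod_l\frac{\dd z_{k,l}}{z_{k,l}}.
\]
\end{definition}

\section{Laplace transforms of the partition functions}

\subsection{Path reversal}\label{sec:reversal}
Let $\cI$ be a Young diagram, that is, a finite nonempty subset of $\N^2$ which contains, along with $(i,j)$, every $(i',j')\in\N^2$ with $i'\le i$ and $j'\le j$. Denote the length of its $i$-th row by $\lambda_i$ and the length of its $j$-th column by $\lambda'_j$. The polymer lives on a domain $D$ of one of two kinds:
\begin{itemize}
\item[(U)] \emph{unrestricted}: $D=\cI$;
\item[(R)] \emph{restricted}: $\cI$ is invariant under $(i,j)\mapsto(j,i)$, and $D=\cI\cap\{i\le j\}$.
\end{itemize}
For $u,v\in D$ we draw an \emph{arrow} $u\to v$ when $v-u\in\{(1,0),(0,1)\}$. Every site except $(1,1)$ has an incoming arrow. The sites with no outgoing arrow are the \emph{exits}, and they form the set $D_{\out}$. Let $Z_D$ be the total weight of the paths in $D$ from $(1,1)$ to $D_{\out}$, with weights as in \eqref{eq:weights}, and let $\Gamma_D:=\prod_{v\in D}\Gamma(\theta_v)$.

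Fix $r>0$. For $s\in\R_+^D$ define
\[
\cE(s):=rs_{1,1}+\sum_{u\to v}\frac{s_v}{s_u}+\sum_{v\in D_{\out}}\frac1{s_v},
\qquad
\mu(\dd s):=e^{-\cE(s)}\prod_{v\in D}\frac{\dd s_v}{s_v}.
\]
We collect the terms of $\cE$ that enter a site $v$, and those that leave it:
\[
f_v:=s_v\Big(r\one_{\{v=(1,1)\}}+\sum_{u\colon u\to v}\frac1{s_u}\Big),
\qquad
g_v:=\frac1{s_v}\Big(\one_{\{v\in D_{\out}\}}+\sum_{u\colon v\to u}s_u\Big).
\]
Both quantities are strictly positive.

\begin{lemma}\label{lem:reversal}
Let $U\subseteq D$ be such that no arrow points from $D\setminus U$ into $U$, and let $\eta\in\R_+^U$. If $\Phi\ge0$ is a measurable function of $(s_v)_{v\in D\setminus U}$, then
\begin{equation}\label{eq:reversal}
\int\Phi\prod_{v\in U}f_v^{\eta_v}\,\dd\mu=\int\Phi\prod_{v\in U}g_v^{\eta_v}\,\dd\mu .
\end{equation}
Moreover,
\begin{equation}\label{eq:start}
\int\prod_{v\in D}f_v^{\theta_v}\,\dd\mu=\Gamma_D\,\E\big[e^{-rZ_D}\big].
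\end{equation}
\end{lemma}

\begin{proof}
We may assume that $U$ is nonempty, so that $(1,1)\in U$. Freeze the variables outside $U$. For $v\in U$ and $w\in\R_+^U$ put
\[
y_v:=\one_{\{v\in D_{\out}\}}+\sum_{u\notin U\colon v\to u}s_u,
\qquad
Z(w):=\sum_{v\in U}y_v\sum_{\pi}\prod_{u\in\pi}w_u,
\]
where $\pi$ runs over the paths in $U$ from $(1,1)$ to $v$. The terms of $\cE$ containing a variable from $U$ can be summed in two ways:
\[
\cE_U:=\sum_{v\in U}f_v+\sum_{v\in U}\frac{y_v}{s_v}=\sum_{v\in U}g_v+rs_{1,1}.
\]
On the left of \eqref{eq:reversal} substitute $w_v=1/f_v$, and on the right $w_v=1/g_v$, for $v\in U$. These substitutions read, respectively,
\[
\frac1{s_v}=w_v\Big(r\one_{\{v=(1,1)\}}+\sum_{u\colon u\to v}\frac1{s_u}\Big)
\qquad\text{and}\qquad
s_v=w_v\Big(y_v+\sum_{u\in U\colon v\to u}s_u\Big).
\]
Each recursion determines $s$ from $w$, so it defines a bijection of $\R_+^U$. If the sites are ordered by $i+j$, its Jacobian matrix in logarithmic coordinates is triangular with diagonal entries $\pm1$. Solving the first recursion forwards gives $\sum_{v\in U}y_v/s_v=rZ(w)$. Solving the second backwards gives $s_{1,1}=Z(w)$. In both cases $\cE_U=\sum_{v\in U}1/w_v+rZ(w)$. Hence the integrals of $\prod_{v\in U}f_v^{\eta_v}e^{-\cE_U}$ and of $\prod_{v\in U}g_v^{\eta_v}e^{-\cE_U}$ against $\prod_{v\in U}\dd s_v/s_v$ are both equal to
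\[
\int_{\R_+^U}e^{-rZ(w)}\prod_{v\in U}w_v^{-\eta_v}e^{-1/w_v}\,\frac{\dd w_v}{w_v}.
\]
Integrating over the frozen variables proves \eqref{eq:reversal}. Taking $U=D$ and $\eta=\theta$ gives \eqref{eq:start}.
\end{proof}

We now specify the parameters. Given real numbers $a_i$ and $b_j$, assume that the positive numbers $\theta_v$, $v\in D$, have the form
\begin{equation}\label{eq:theta}
\begin{aligned}
&\text{in case (U):}&&\theta_{i,j}=a_i+b_j;\\
&\text{in case (R):}&&\theta_{i,i}=a_i,\qquad\theta_{i,j}=a_i+a_j\quad\text{for }i<j.
\end{aligned}
\end{equation}
In case (R) we set $b_j:=0$ and extend $s$ to $\cI$ by $s_{j,i}:=s_{i,j}$. In both cases we put $s_{i,j}:=1/r$ when $i=0$ or $j=0$. To each row $i$ and each column $j$ of $\cI$ we attach the monomials
\begin{equation}\label{eq:RC}
R_i:=\prod_{0\le k<\min(i,\lambda_i)}\frac{s_{i-k,\,\lambda_i-k}}{s_{i-k-1,\,\lambda_i-k}},
\qquad
C_j:=\prod_{0\le k<\min(j,\lambda'_j)}\frac{s_{\lambda'_j-k,\,j-k}}{s_{\lambda'_j-k,\,j-k-1}}.
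\end{equation}

\begin{proposition}\label{prop:main}
Under \eqref{eq:theta},
\[
\Gamma_D\,\E\big[e^{-rZ_D}\big]=\int\prod_iR_i^{a_i}\prod_jC_j^{b_j}\,\dd\mu .
\]
\end{proposition}

\begin{figure}
\[
\begin{matrix}2&2&1&1&0&0\\2&1&1&0&0&\\1&1&0&0&&\\1&0&0&&&\\0&0&&&&\\0&&&&&\end{matrix}
\qquad\qquad
\begin{matrix}2&2&1&1&0&0\\1&1&1&0&0&\\0&0&0&0&&\\ \phantom{0}&&&&&\\ \phantom{0}&&&&&\\ \phantom{0}&&&&&\end{matrix}
\qquad\qquad
\begin{matrix}2&2&1&1&0&0\\&1&1&0&0&\\&&0&0&&\\ \phantom{0}&&&&&\\ \phantom{0}&&&&&\\ \phantom{0}&&&&&\end{matrix}
\]
\caption{The flat, half-flat and restricted domains for $n=3$, in matrix coordinates. The sites of the strip $D_k\setminus D_{k+1}$ are labelled $k$.}
\label{fig:strips}
\end{figure}

\begin{proof}
For $k\ge0$ let $\cI_k:=\{v\in\N^2\colon v+(k,k)\in\cI\}$ and $D_k:=D\cap\cI_k$; see Figure \ref{fig:strips}. These sets decrease with $k$ and are eventually empty. No arrow points from $D\setminus D_k$ into $D_k$. Put
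\[
F_k:=\prod_{v\in D_k}f_v^{\theta_{v+(k,k)}},
\qquad
G_k:=\prod_{v\in D_k}g_v^{\theta_{v+(k,k)}}.
\]

\emph{Step 1: a local identity.} For $(i,j)\in\cI$ let
\[
\chi_{i,j}:=\frac{s_{i,j}\,s_{i-1,j-1}}{s_{i-1,j}\,s_{i,j-1}}.
\]
We claim that, for $(i,j)\in D$,
\begin{equation}\label{eq:local}
f_{i,j}=\begin{cases}\chi_{i,j}&\text{if }i=1\text{ or }j=1,\\ \chi_{i,j}\,g_{i-1,j-1}&\text{otherwise.}\end{cases}
\end{equation}
The first line follows from the boundary value $1/r$. For the second, write $p=s_{i-1,j}$ and $q=s_{i,j-1}$. Then $f_{i,j}=s_{i,j}(1/p+1/q)$ and $g_{i-1,j-1}=(p+q)/s_{i-1,j-1}$, except when $i=j$ in case (R), where $p=q$ and both expressions are halved. Either way their ratio is $\chi_{i,j}$.

\emph{Step 2: telescoping.} The sites of $D_k$ with $i,j\ge2$ are those of $D_{k+1}+(1,1)$. Thus \eqref{eq:local} gives
\begin{equation}\label{eq:peel}
F_k=M_k\,G_{k+1},
\qquad
M_k:=\prod_{v\in D_k}\chi_v^{\theta_{v+(k,k)}}=\prod_{(i,j)\in\cI_k}\chi_{i,j}^{\,a_{i+k}+b_{j+k}},
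\end{equation}
where in case (R) the last equality uses $\chi_{i,j}=\chi_{j,i}$. Along rows and columns the product of the $\chi_{i,j}$ telescopes:
\[
\prod_{j=1}^{\ell}\chi_{i,j}=\frac{s_{i,\ell}}{s_{i-1,\ell}},
\qquad
\prod_{i=1}^{\ell}\chi_{i,j}=\frac{s_{\ell,j}}{s_{\ell,j-1}}.
\]
For $k<\min(i,\lambda_i)$, row $i-k$ of $\cI_k$ has length $\lambda_i-k$, and every row of $\cI_k$ arises in this way. So this row contributes to $M_k$ the factor of $R_i$ with index $k$, raised to the power $a_i$. Columns contribute the factors of the $C_j$ in the same manner. Therefore
\begin{equation}\label{eq:total}
\prod_{k\ge0}M_k=\prod_iR_i^{a_i}\prod_jC_j^{b_j}.
\end{equation}
Adding $(k+1,k+1)$ to the two sites in that factor of $R_i$ gives $(i+1,\lambda_i+1)$ and $(i,\lambda_i+1)$, which lie outside $\cI$. The same holds for columns. Since $\cI_{k+1}$ is symmetric in case (R), it follows in both cases that $M_k$ involves no variable from $D_{k+1}$.

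\emph{Step 3: iteration.} By Step 2, the product $M_0\cdots M_k$ involves no variable from $D_{k+1}$. Using \eqref{eq:peel}, and then \eqref{eq:reversal} with $U=D_{k+1}$, we get
\[
\int M_0\cdots M_{k-1}\,F_k\,\dd\mu=\int M_0\cdots M_k\,G_{k+1}\,\dd\mu=\int M_0\cdots M_k\,F_{k+1}\,\dd\mu .
\]
So the leftmost integral does not depend on $k$. For $k=0$ it equals $\Gamma_D\,\E[e^{-rZ_D}]$, by \eqref{eq:start}. For large $k$ we have $F_k=1$, and \eqref{eq:total} concludes the proof.
\end{proof}

It remains to recognize the Whittaker functions. Let $\sigma_d$ be the product of the $s_{i,j}$ over the sites of $\cI$ with $j-i=d$, an empty product being $1$. In \eqref{eq:RC} the numerators run through one full diagonal of $\cI$, and the denominators through an adjacent one. A boundary value $1/r$ occurs in $R_i$ exactly when $i\le\lambda_i$, and in $C_j$ exactly when $j\le\lambda'_j$. Hence
\begin{equation}\label{eq:sigma}
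R_i=r^{\one_{\{i\le\lambda_i\}}}\,\frac{\sigma_{\lambda_i-i}}{\sigma_{\lambda_i-i+1}},
\qquad
C_j=r^{\one_{\{j\le\lambda'_j\}}}\,\frac{\sigma_{j-\lambda'_j}}{\sigma_{j-\lambda'_j-1}}.
\end{equation}

\subsection{Point-to-line polymer}\label{sec:flat}
From now on $\alpha,\beta\in\R_+^n$ and $\gamma\ge0$, and we write $\bar k:=2n+1-k$. In all three geometries the upper half $D\cap\{i\le j\}$ is the triangle $\{i\le j,\ i+j\le2n+1\}$, and the exits are the sites of $D$ on the line $i+j=2n+1$. With $x_i:=s_{i,i}$ for $1\le i\le n$, we can split
\begin{equation}\label{eq:split}
\cE=rx_1+\cE^++\cE^-,
\end{equation}
where $\cE^+$ collects the arrows and exits contained in $\{i\le j\}$, and $\cE^-$ those contained in $\{i\ge j\}$. The following computation is common to the three cases.

\begin{lemma}\label{lem:upper}
For fixed $x\in\R_+^n$,
\[
\int\prod_{k=1}^nR_k^{\alpha_k+\gamma}\,C_{\bar k}^{\alpha_k-\gamma}\;e^{-\cE^+}\prod_{\substack{(i,j)\in D\\ i<j}}\frac{\dd s_{i,j}}{s_{i,j}}
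=r^{\sum_k(\alpha_k+\gamma)}\Big(\prod_{i=1}^nx_i\Big)^{\gamma}\,\Psi^{\so_{2n+1}}_{\alpha}(x).
\]
\end{lemma}

\begin{proof}
Relabel the upper half by $z_{k,l}:=s_{l,\,l+2n-k}$, for $1\le k\le2n$ and $1\le l\le\lceil k/2\rceil$. Row $2n$ of $z$ is $x$, and the other entries correspond to the sites with $i<j$. For such a site, $z_{k,l}/z_{k+1,l}$ is the term of the horizontal arrow entering it. The ratio $z_{k+1,l+1}/z_{k,l}$ is the term of the vertical arrow leaving it, or its exit term if it lies on the line. This lists every term of $\cE^+$ once, so $\cE^+=\cE^{\so}(z)$.

Row $k$ of $z$ has product $\sigma_{2n-k}$. For $k\le n$ we have $\lambda_k=\bar k$ and $\lambda'_{\bar k}=k$, so \eqref{eq:sigma} becomes
\[
R_k=r\,\type(z)_{2k-1},\qquad C_{\bar k}=\frac1{\type(z)_{2k}}.
\]
Since $\prod_{k=1}^{2n}\type(z)_k=\prod_{i=1}^nx_i$, the claim is now Definition \ref{def:so}.
\end{proof}

\begin{definition}\label{def:flat}
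The \emph{$(\alpha,\beta,\gamma)$-log-gamma polymer} has weights \eqref{eq:weights} on $\{i+j\le2n+1\}$ with
\[
\theta_{i,j}=\begin{cases}
\alpha_i+\beta_j+\gamma&\text{if }i,j\le n,\\
\alpha_i+\alpha_{2n+1-j}&\text{if }i\le n<j,\\
\beta_{2n+1-i}+\beta_j&\text{if }j\le n<i.
\end{cases}
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 3.5]{BZ19}}]\label{thm:flat}
For the $(\alpha,\beta,\gamma)$-log-gamma polymer and every $r>0$,
\[
\E\big[e^{-rZ^{\fl}_{2n}}\big]=\frac{r^{\sum_k(\alpha_k+\beta_k+\gamma)}}{\Gamma^{\fl}}\int_{\R_+^n}\Big(\prod_{i=1}^nx_i\Big)^{\gamma}e^{-rx_1}\,\Psi^{\so_{2n+1}}_{\alpha}(x)\,\Psi^{\so_{2n+1}}_{\beta}(x)\prod_{i=1}^n\frac{\dd x_i}{x_i},
\]
where
\[
\Gamma^{\fl}:=\prod_{1\le i,j\le n}\Gamma(\alpha_i+\beta_j+\gamma)\prod_{1\le i\le j\le n}\Gamma(\alpha_i+\alpha_j)\,\Gamma(\beta_i+\beta_j).
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:main} in case (U), with $\cI=\{i+j\le2n+1\}$ and
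\[
a_k=\alpha_k+\gamma,\qquad b_{\bar k}=\alpha_k-\gamma,\qquad b_k=a_{\bar k}=\beta_k\qquad(1\le k\le n).
\]
These are the parameters of Definition \ref{def:flat}, and $Z_D=Z^{\fl}_{2n}$, $\Gamma_D=\Gamma^{\fl}$. Fix $x$ and use \eqref{eq:split}. Lemma \ref{lem:upper} evaluates the integral over the variables with $i<j$. Transposition exchanges rows with columns and $\cE^+$ with $\cE^-$. So the same lemma, with $(\beta,0)$ in place of $(\alpha,\gamma)$, shows that the integral of $\prod_kC_k^{\beta_k}R_{\bar k}^{\beta_k}e^{-\cE^-}$ over the variables with $i>j$ is $r^{\sum_k\beta_k}\Psi^{\so_{2n+1}}_{\beta}(x)$. Integrating over $x$ gives the formula.
\end{proof}

\subsection{Point-to-half-line polymer}\label{sec:hflat}
Only the weights with $i\le n$ matter here. The parameter $\gamma$ can therefore be absorbed into $\beta$, and we take $\gamma=0$.

\begin{theorem}[{\cite[Theorem 3.7]{BZ19}}]\label{thm:hflat}
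For the $(\alpha,\beta,0)$-log-gamma polymer and every $r>0$, formula \eqref{eq:intro2} holds with
\[
\Gamma^{\hfl}:=\prod_{1\le i,j\le n}\Gamma(\alpha_i+\beta_j)\prod_{1\le i\le j\le n}\Gamma(\alpha_i+\alpha_j).
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:main} in case (U), with $\cI=\{i\le n,\ i+j\le2n+1\}$ and with $a_k=b_{\bar k}=\alpha_k$, $b_k=\beta_k$ for $1\le k\le n$. Then $Z_D=Z^{\hfl}_{2n}$ and $\Gamma_D=\Gamma^{\hfl}$. By Lemma \ref{lem:upper}, the variables with $i<j$ contribute $r^{\sum_k\alpha_k}\Psi^{\so_{2n+1}}_{\alpha}(x)$.

Relabel the lower half by $z_{k,l}:=s_{l+n-k,\,l}$ for $1\le l\le k\le n$, so that row $n$ of $z$ is $x$. The two summands in \eqref{eq:glenergy} correspond to the horizontal arrow leaving, and the vertical arrow entering, a site with $i>j$. Hence $\cE^-=\cE^{\gl}(z)$. For $k\le n$ we have $\lambda'_k=n$, and row $k$ of $z$ has product $\sigma_{k-n}$, so \eqref{eq:sigma} gives $C_k=r\,\type(z)_k$. By Definition \ref{def:gl}, the variables with $i>j$ contribute $r^{\sum_k\beta_k}\Psi^{\gl_n}_{\beta}(x)$. Integrating over $x$ gives \eqref{eq:intro2}.
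\end{proof}

\subsection{Restricted and symmetric polymers}\label{sec:rflat}

\begin{definition}\label{def:rflat}
The \emph{restricted $(\alpha,\gamma)$-log-gamma polymer} has weights \eqref{eq:weights} on $\{i\le j,\ i+j\le2n+1\}$ with
\[
\theta_{i,j}=\begin{cases}
\alpha_i+\gamma&\text{if }i=j,\\
\alpha_i+\alpha_j+2\gamma&\text{if }i<j\le n,\\
\alpha_i+\alpha_{2n+1-j}&\text{if }i\le n<j.
\end{cases}
\]
The \emph{symmetric} environment is obtained by halving the diagonal weights, so that their inverses are gamma variables of rate $1/2$, and setting $W_{j,i}:=W_{i,j}$. Its point-to-line partition function is denoted by $Z^{\mathrm{sym}}_{2n}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.13]{BZ19}}]\label{thm:rflat}
In the setting of Definition \ref{def:rflat}, for every $r>0$,
\[
\E\big[e^{-rZ^{\rfl}_{2n}}\big]=\E\big[e^{-rZ^{\mathrm{sym}}_{2n}}\big]
=\frac{r^{\sum_k(\alpha_k+\gamma)}}{\Gamma^{\rfl}}\int_{\R_+^n}\Big(\prod_{i=1}^nx_i\Big)^{\gamma}e^{-rx_1}\,\Psi^{\so_{2n+1}}_{\alpha}(x)\prod_{i=1}^n\frac{\dd x_i}{x_i},
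\]
where
\[
\Gamma^{\rfl}:=\prod_{i=1}^n\Gamma(\alpha_i+\gamma)\prod_{1\le i<j\le n}\Gamma(\alpha_i+\alpha_j+2\gamma)\prod_{1\le i\le j\le n}\Gamma(\alpha_i+\alpha_j).
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:main} in case (R), with $\cI=\{i+j\le2n+1\}$ and with $a_k=\alpha_k+\gamma$, $a_{\bar k}=\alpha_k-\gamma$ for $1\le k\le n$. Then $Z_D=Z^{\rfl}_{2n}$ and $\Gamma_D=\Gamma^{\rfl}$. Here $\cE^-=0$, and $R_{\bar k}=C_{\bar k}$ because $s$ is symmetric. Lemma \ref{lem:upper} therefore gives the formula for $Z^{\rfl}_{2n}$.

For the symmetric model, fold each point-to-line path into $\{i\le j\}$, as in \cite{BZ19}. The end point is never on the diagonal, so a restricted path with $m$ diagonal sites has $2^m$ preimages. Each has $2^{-m}$ times its weight. Hence $Z^{\mathrm{sym}}_{2n}=Z^{\rfl}_{2n}$.
\end{proof}

\begin{remark}
The proof also identifies joint laws. Let $Z_v$ be the total weight of the paths in $D$ from $(1,1)$ to $v$. The substitution behind \eqref{eq:start} gives $1/s_v=rZ_v$, and the variables in $D\setminus D_1$ stay frozen in every later reversal. Any measurable function $\Phi\ge0$ of these variables can therefore be carried through Step 3, and
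\[
\Gamma_D\,\E\Big[e^{-rZ_D}\,\Phi\Big(\big(\tfrac{1}{rZ_v}\big)_{v\in D\setminus D_1}\Big)\Big]
=\int\Phi\,\prod_iR_i^{a_i}\prod_jC_j^{b_j}\,\dd\mu .
\]
This determines the joint law of the point-to-point partition functions along the border of $D$. In \cite{NZ17,BZ19} such laws are obtained from geometric RSK.
\end{remark}

\end{document}
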